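# Unification in EL with respect to general TBoxes is Σ₂ᵖ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unification in the description logic EL is NP-complete without a TBox and with respect to cycle-restricted TBoxes. For general TBoxes, decidability has been open since 2012. We prove that the problem is Σ₂ᵖ-complete and that every solvable instance has a unifier of polynomial role depth. Hardness holds for one fixed unification problem with one variable and two roles.

## 1. Introduction

Unification of concepts was introduced to detect redundancies in ontologies [8]. Given a TBox $\mathcal T$ and subsumptions between concepts with variables, one asks whether some substitution makes all the subsumptions follow from $\mathcal T$.

### Previous results

- Baader and Morawska [7] proved that EL-unification without a TBox is NP-complete.
- Baader, Borgwardt and Morawska [2] extended this to *cycle-restricted* TBoxes. These entail no subsumption $C\sqsubseteq\exists r_1.\cdots\exists r_k.C$ with $k\ge1$, which excludes axioms such as $\mathsf{Human}\sqsubseteq\exists\mathsf{parent}.\mathsf{Human}$. They left the general case open. Later extensions to role axioms [3] and to the logic without $\top$ [5] keep the restriction.
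- Baader, Fernández Gil and Morawska [6] allowed general TBoxes but changed the notion of unifier. Their *hybrid unifiers* are cyclic definitions under greatest fixpoint semantics, and their existence is NP-complete. A hybrid unifier need not yield an ordinary one.

To my knowledge, the original problem for general TBoxes was not known to be decidable, and the best lower bound was NP-hardness. For comparison, a recent preprint shows that unification in the modal logic K, and hence in ALC, is undecidable [14].

### New results

**Theorem 1.** EL-unifiability with respect to general TBoxes is in $\Sigma_2^p$. A solvable instance of size $n$ has a unifier of role depth $O(n^9\log n)$, and one can be computed in exponential time.

**Theorem 2.** The problem is $\Sigma_2^p$-hard, even when only the TBox is input and the unification problem is
$$\Gamma_0=\{X\sqsubseteq^?\exists r_0.X\sqcap\exists r_1.X\}.$$

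Thus no NP algorithm covers general TBoxes unless NP = coNP. As a by-product, the de Bruijn graph mapping problem is $\Sigma_2^p$-complete (Section 7).

### Method and credit

The starting point is an idea that Guimarães, Ozaki, Persia and Sertkaya [12] used for mining ontologies. They replace a greatest fixpoint concept by a finite unravelling of its graph. They bound the depth needed by a pigeonhole argument on pairs of vertices along a walk.

We apply this idea to the cyclic constraints in a unification problem. Here truncating the unravelling is not enough. Its leaves must be replaced by ground concepts from the input, consistently across overlapping walks. Sections 3 and 4 determine when this is possible, and the pigeonhole argument on pairs makes the depth polynomial. Section 5 shows that all other constraints need only polynomially many further levels.

The problem $\Gamma_0$ contains the de Bruijn graph mapping problem. Van Gool, Marti and Sweering showed that problem decidable (see the announcement [11]), using a condition on a powerset graph and a condition on cycles. Conditions (F2) and (F3) below are modelled on theirs, but need only pairs and short cycles.

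Merging tokens two at a time is classical for synchronizing automata [9]. The split into marked and periodic stretches follows Krieger [13], and the markers come from the ruling-set method of [1]. Guessing subsumptions between input subconcepts follows [2, 7].

The proofs use four standard facts:

- EL subsumption with respect to a TBox is decidable in polynomial time [4].
- A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ (Fine and Wilf [10]).
- Truth of $\exists\forall$-quantified DNF formulas is $\Sigma_2^p$-complete [15].
- There is a prime between $k$ and $2k$ for every $k\ge 1$.

## 2. Preliminaries

Concept names are divided into *constants* and *variables*. Concepts are built from concept names and $\top$ using $C\sqcap D$ and $\exists r.C$, with the usual semantics. A concept is *ground* if it contains no variable. Its *role depth* is the nesting depth of $\exists$. Its *top-level conjuncts* are obtained by splitting all outermost conjunctions. The empty conjunction is $\top$.

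A *general TBox* $\mathcal T$ is a finite set of inclusions between ground concepts. Throughout, $C\sqsubseteq D$ means that $C^{\mathcal I}\subseteq D^{\mathcal I}$ in every model $\mathcal I$ of $\mathcal T$.

A *unification problem* $\Gamma$ is a finite set of pairs $C\sqsubseteq^?D$. A *substitution* maps variables to ground concepts. It is a *unifier* of $\Gamma$ if $\sigma(C)\sqsubseteq\sigma(D)$ for every pair. Requiring ground values loses nothing, since leftover variables can be replaced by $\top$. An equation is expressed by two subsumptions.

Fix $\mathcal T$ and $\Gamma$. Let $S$ consist of $\top$ and all subconcepts of $\mathcal T$ and $\Gamma$. Let $G$ be the set of ground members of $S$. Put
$$n=\max(2,|S|),\qquad K=n^4 .$$

An *$r$-successor* of a ground concept $C$ is a concept $D$ such that

1. $\exists r.D$ is a top-level conjunct of $C$, or
2. $\exists r.D\in G$ and $C\sqsubseteq\exists r.D$.

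A successor of $C$ lies in $G$ or has smaller role depth than $C$. Successors of members of $G$ lie in $G$.

The next lemma is a standard canonical-model argument (compare [2, 4]).

**Lemma 3.**

(a) For ground $C,D$, we have $C\sqsubseteq\exists r.D$ iff $C$ has an $r$-successor $D'$ with $D'\sqsubseteq D$.

(b) Let $\sigma$ be a substitution and let $\tau(X)=\bigsqcap\{g\in G:\sigma(X)\sqsubseteq g\}$. For every concept $C$ and every $g\in G$, we have $\sigma(C)\sqsubseteq g$ iff $\tau(C)\sqsubseteq g$.

*Proof.* Both "if" directions are immediate. For the converses, define an interpretation $\mathcal I$ on the set of all concepts. For (a), any $\sigma$ will do.

For a constant $A\in G$, put $C\in A^{\mathcal I}$ iff $\tau(C)\sqsubseteq A$. For a constant $A\notin G$, put $C\in A^{\mathcal I}$ iff $\sigma(C)\sqsubseteq A$. Put $(C,D)\in r^{\mathcal I}$ iff one of the following holds:

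1. $\exists r.D$ is a top-level conjunct of $C$;
2. $\exists r.D\in G$ and $\tau(C)\sqsubseteq\exists r.D$;
3. $\exists r.D$ is a top-level conjunct of $\sigma(X)$, for a variable $X$ that is a top-level conjunct of $C$.

We show by induction on $g\in G$ that $C\in g^{\mathcal I}$ iff $\tau(C)\sqsubseteq g$. Only $g=\exists r.h$ needs an argument. If $\tau(C)\sqsubseteq g$, use the edge of kind 2 to $h$. Conversely, let $(C,D)\in r^{\mathcal I}$ and $D\in h^{\mathcal I}$, so that $\tau(D)\sqsubseteq h$. For kinds 1 and 2 we have $\tau(C)\sqsubseteq\exists r.\tau(D)\sqsubseteq g$. For kind 3 we have $\sigma(X)\sqsubseteq g$, hence $\tau(C)\sqsubseteq\tau(X)\sqsubseteq g$. It follows that $\mathcal I$ is a model of $\mathcal T$.

Next, $C\in\sigma(C)^{\mathcal I}$, by induction on the role depth of $\sigma(C)$. Each top-level constant of $\sigma(C)$ holds at $C$ by the definitions of $\tau$ and $\mathcal I$. Each top-level existential restriction has the form $\exists r.\sigma(D)$ for an edge $(C,D)$ of kind 1 or 3.

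So $\sigma(C)\sqsubseteq g$ implies $C\in g^{\mathcal I}$, which proves (b).

The edges from a ground $C$ lead exactly to its successors. Induction on $D$ then shows that $C\in D^{\mathcal I}$ implies $C\sqsubseteq D$, for all ground $C,D$. If $C\sqsubseteq\exists r.D$, then $C\in(\exists r.D)^{\mathcal I}$, and (a) follows. ∎

## 3. Frames

Frames isolate the cyclic part of a unification problem. A *frame* consists of:

- a directed graph with vertex set $Q$ and a set $E$ of role-labelled edges $(p,r,q)$, where $|Q|\le n$ and $|E|\le n^2$;
- for each $q\in Q$, a set $V_q\subseteq G$ and a conjunction $U_q$ of members of $G$, such that $g\sqsubseteq U_q$ for all $g\in V_q$.

A *solution* is a family $(M_q)_{q\in Q}$ of ground concepts such that
$$g\sqsubseteq M_q\ \ (g\in V_q),\qquad M_q\sqsubseteq U_q,\qquad M_p\sqsubseteq\exists r.M_q\ \ \big((p,r,q)\in E\big).$$
It is *exact* if $V_q=\{g\in G:g\sqsubseteq M_q\}$ for all $q$.

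A *walk* is a sequence of consecutive edges. There is an empty walk $\varepsilon_q$ at each vertex $q$.

For an edge $e=(p,r,q)$, write $g\to_e h$ if $g\in V_p$, $h\in V_q$ and $g\sqsubseteq\exists r.h$. We think of this as moving a token from $g$ to $h$. For a walk $\pi$, the relation $\to_\pi$ is the composition of the relations of its edges.

Consider three conditions.

**(F1)** For every edge $e=(p,r,q)$ and every $g\in V_p$, there is $h$ with $g\to_e h$.

**(F2)** Merger wins the following game from every position $(p,g,h)$ with $g,h\in V_p$. If $g=h$, Merger has won. Otherwise Spoiler chooses an edge $e=(p,r,q)$, and loses if there is none. Merger must choose moves $g\to_e g'$ and $h\to_e h'$. Play continues from $(q,g',h')$. Spoiler wins infinite plays.

**(F3) for a nonempty closed walk $w$ at $p$.** There is $g_w\in V_p$ such that $g_w\to_w g_w$, and every $g\in V_p$ satisfies $g\to_{w^j}g_w$ for some $j\ge0$.

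**Theorem 4.**

(a) A frame with an exact solution satisfies (F1), (F2), and (F3) for all nonempty closed walks.

(b) A frame that satisfies (F1), (F2), and (F3) for all nonempty closed walks of length at most $K$ has a solution of role depth $O(n^9\log n)$.

We prove (a) now and (b) in Section 4.

**Lemma 5.** Let $(M_q)$ be a solution, and let $\delta$ be an integer greater than the role depth of every $M_q$. There are ground concepts $C_\pi$, one for each walk $\pi$, such that:

1. $C_{\varepsilon_q}=M_q$;
2. $C_{\pi e}$ is an $r$-successor of $C_\pi$, where $r$ is the role of $e$;
3. $C_{e\pi}\sqsubseteq C_\pi$, and hence $C_\pi\sqsubseteq M_q$ whenever $\pi$ ends in $q$;
4. $C_\pi\in G$ whenever $|\pi|\ge\delta$.

*Proof.* Use induction on the length and Lemma 3(a). For a single edge $e=(p,r,q)$, let $C_e$ be an $r$-successor of $M_p$ subsumed by $M_q$.

For a walk $e\pi f$, where $f$ has role $r$, we already have $C_{e\pi}\sqsubseteq C_\pi\sqsubseteq\exists r.C_{\pi f}$. Let $C_{e\pi f}$ be an $r$-successor of $C_{e\pi}$ subsumed by $C_{\pi f}$.

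Item 4 holds because taking successors decreases role depth until $G$ is reached, and $G$ is never left. ∎

*Proof of Theorem 4(a).* Let $g\in G$ and $g\sqsubseteq C_\pi$, and let $\pi e$ be a walk whose last edge has role $r$. Then $g\sqsubseteq\exists r.C_{\pi e}$. By Lemma 3(a) and exactness, there is a move $g\to_e h$ with $h\sqsubseteq C_{\pi e}$. If $C_{\pi e}\in G$, we may take $h=C_{\pi e}$.

So a token that starts anywhere in $V_p$ can follow any walk from $p$, edge by edge, and sit on $C_\pi$ after every prefix $\pi$ of length at least $\delta$. This gives (F1) and (F2).

Let $w$ be a nonempty closed walk at $p$. The concepts $C_{w^j}$ with $j\ge\delta$ form a descending chain in the finite set $G$. Hence $C_{w^j}$ and $C_{w^{j+1}}$ are equivalent for some $j\ge\delta$. Put $g_w=C_{w^j}$.

Every $g\in V_p$ satisfies $g\to_{w^j}g_w$. Also $g_w\to_w C_{w^{j+1}}$, and the target of the last move can be replaced by the equivalent concept $g_w$. This gives (F3). ∎

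## 4. Finite unravellings

This section proves Theorem 4(b), and we assume its hypotheses.

A *move map* for an edge $e=(p,r,q)$ is a function $\varphi:V_p\to V_q$ with $g\to_e\varphi(g)$ for all $g$. Using (F1), fix a *default* move map for every edge. A sequence of move maps along a walk *collapses* if its composition has at most one value. A sequence with a collapsing contiguous subsequence itself collapses.

Put
$$L=(n+2)K,\quad \beta=L\lceil\log_2 n^2\rceil,\quad B=(\beta+1)K,\quad W=2B+L+K,\quad \ell=3W .$$
Then $\ell=O(n^9\log n)$.

**Lemma 6.** There is a rule that assigns to each walk of length $W$ a move map for its last edge, with the following property. Let $x_1\dots x_\ell$ be a walk, and let $\varphi_t$ be the map assigned to $x_{t-W+1}\dots x_t$. Then $\varphi_\ell\circ\dots\circ\varphi_W$ has exactly one value.

*Proof.* We first collapse the tokens when a starting time is given, and then when the walk is periodic. Markers let us combine the two methods.

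**Step 1: merging from a given starting time.** The game in (F2) is a reachability game with at most $n^3$ positions. Merger therefore has a positional winning strategy. Under this strategy no position repeats, so each play lasts fewer than $n^3$ rounds.

Place a token on every element of $V_p$, and read a walk from $p$ edge by edge. Fuse tokens whenever they meet. While at least two tokens remain, select two and move them by Merger's strategy until they meet. Move unselected tokens by the default maps. There are at most $n-1$ such phases, so at most one token remains after $K$ edges.

For a walk $\pi$ with $1\le|\pi|\le K$, let $\mu_\pi$ record the moves made on its last edge. Extend it by the default map on unoccupied elements. For every walk $e_1\dots e_K$, the sequence
$$\mu_{e_1},\ \mu_{e_1e_2},\ \dots,\ \mu_{e_1\dots e_K}$$
collapses.

**Step 2: periodic walks.** A nonempty closed walk is *primitive* if it is not a proper power. From each rotation class of primitive closed walks of length at most $K$, choose one walk $w=e_1\dots e_m$. By (F3), choose moves
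$$g_w=g_0\to_{e_1}g_1\to_{e_2}\dots\to_{e_m}g_m=g_w .$$

Form a graph whose nodes are the pairs $(i,g)$, where $i\in\mathbb Z/m$ and $g\in V_q$ for the target $q$ of $e_i$. It has an arc $(i-1,g)\to(i,h)$ whenever $g\to_{e_i}h$. The nodes $(i,g_i)$ form a cycle $Z$. Every node can reach $Z$: first reach phase $0$ by (F1), then apply (F3).

Select one arc out of each node. On $Z$, select the arc of $Z$. Elsewhere, select the first arc of a shortest path to $Z$.

The rotations $w_i=e_{i+1}\dots e_me_1\dots e_i$ are distinct because $w$ is primitive. Let $\nu_{w_i}$ be the move map for $e_i$ given by the selected arcs from phase $i-1$ to phase $i$. The graph has at most $nK$ nodes, and $Z$ has one node in each phase. Hence any $nK$ successive maps $\nu_{w_i},\nu_{w_{i+1}},\dots$ collapse.

**Step 3: markers.** Extend a given walk arbitrarily to a two-sided infinite word $(x_t)_{t\in\mathbb Z}$ over $E$. The extension need not be a walk. Using a fixed binary code for edges, let $\mathrm{id}(t)\in\{0,1\}^\beta$ encode $x_{t-L+1}\dots x_t$.

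Let $R_0=\mathbb Z$. For $j=1,\dots,\beta$, obtain $R_j$ from $R_{j-1}$ by deleting every $t$ such that

- bit $j$ of $\mathrm{id}(t)$ is 1, and
- bit $j$ of $\mathrm{id}(t')$ is 0 for some $t'\in R_{j-1}$ with $|t-t'|\le K$.

The set $R_\beta$ has three properties.

- **(R1)** Every integer is within distance $\beta K$ of $R_\beta$. Indeed, when $t$ is deleted in round $j$, its witness $t'$ survives that round.
- **(R2)** Two members of $R_\beta$ at distance at most $K$ have the same id. If they differed in bit $j$, one would have been deleted in round $j$.
- **(R3)** Whether $t\in R_\beta$ depends only on the ids within distance $\beta K$ of $t$. This follows by induction on the rounds.

Call $t$ *isolated* if $t\in R_\beta$ and no other member of $R_\beta$ is within distance $K$. Call $s$ a *marker* if $s-B$ is isolated.

Distinct markers are more than $K$ apart. By (R3), whether $s$ is a marker depends only on the letters at positions in $(s-2B-L,\,s]$.

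**Step 4: the rule.** For a position $t\ge W$ of the walk, define $\varphi_t$ by the first applicable case.

1. If $(t-K,t]$ contains a marker $s$, which is then unique, put $\varphi_t=\mu_{x_s\dots x_t}$.
2. If the least period $m$ of $x_{t-2K+1}\dots x_t$ is at most $K$, put $\varphi_t=\nu_{x_{t-m+1}\dots x_t}$. This walk is closed because $x_{t-m}=x_t$. It is primitive because $m$ is least.
3. Otherwise let $\varphi_t$ be the default map for $x_t$.

The construction is invariant under translation, and $\varphi_t$ depends only on $x_{t-W+1}\dots x_t$. So it defines a rule of the required form.

**Step 5: the sequence $\varphi_W,\dots,\varphi_\ell$ collapses.** If there is a marker $s\in[W,\ell-K]$, then $\varphi_s,\dots,\varphi_{s+K-1}$ collapses by Step 1.

Suppose there is none. Then case 1 is not used at any time in $[W+K,\ell-K]$.

By (R1), choose $u\in R_\beta$ with $|u-2W|\le B$. Since $u+B\in[W,\ell-K]$, the position $u$ is not isolated. By (R2), $\mathrm{id}(u)=\mathrm{id}(u')$ for some $u'$ with $0<|u-u'|\le K$. Thus the word $y=x_{u-L+1}\dots x_u$ has least period $m\le K$. All its positions lie in $[W+K,\ell-K]$.

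Every factor of $y$ of length $2K$ also has least period $m$. Indeed, its least period $m'$ divides $m$ by the Fine–Wilf theorem. The factor contains $m$ consecutive letters of $y$, so $m'$ is a period of $y$. Hence $m'=m$.

Therefore case 2 applies at all $nK$ times in $(u-nK,u]$, with successive rotations of one primitive closed walk. These maps collapse by Step 2.

Finally, the domain of $\varphi_W$ is nonempty. The first $n$ edges of the walk contain a closed walk of length at most $n\le K$. By (F3), the set $V_p$ at its base is nonempty. By (F1), so are all later sets along the walk. Hence the composition has exactly one value. ∎

*Proof of Theorem 4(b).* For a walk $\pi$ of length $\ell$, let $c(\pi)$ be the value given by Lemma 6.

Consider a walk $x_1\dots x_{\ell+1}$. The only value of $\varphi_{\ell+1}\circ\dots\circ\varphi_{W+1}$ is $c(x_2\dots x_{\ell+1})$. But $\varphi_{\ell+1}(c(x_1\dots x_\ell))$ is a value of this map. Hence
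$$c(x_1\dots x_\ell)\ \to_{x_{\ell+1}}\ c(x_2\dots x_{\ell+1}).\tag{1}$$

Now unravel the frame to depth $\ell$ and put the concepts $c(\pi)$ at the leaves. For a walk $\pi$ ending in $q$, define
$$P_\pi=\begin{cases}c(\pi)&\text{if }|\pi|=\ell,\\[3pt] U_q\sqcap\displaystyle\bigsqcap_{f=(q,r,q')\in E}\exists r.P_{\pi f}&\text{if }|\pi|<\ell.\end{cases}\tag{2}$$
Put $M_q=P_{\varepsilon_q}$. Then $M_q\sqsubseteq U_q$, and $M_q$ has role depth at most $\ell+n$.

*Edge constraints.* We show $P_{e\pi}\sqsubseteq P_\pi$ for $|\pi|<\ell$, by downward induction on $|\pi|$.

If $|\pi|=\ell-1$, then $c(e\pi)\in V_q$ is subsumed by $U_q$. By (1), it is also subsumed by each conjunct $\exists r.c(\pi f)$. For shorter $\pi$, compare the two instances of (2) conjunct by conjunct.

For $e=(p,r,q)$, this gives $M_p\sqsubseteq\exists r.P_e\sqsubseteq\exists r.M_q$.

*Lower bounds.* Let $g\in V_p$. Move a token from $g$ along a walk $\pi$ from $p$. Use the default maps at times before $W$, and the rule of Lemma 6 from time $W$ on. Let $g_\pi$ be its final position.

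Then $g_\pi\to_f g_{\pi f}$ for each next edge $f$, and $g_\pi=c(\pi)$ when $|\pi|=\ell$. Downward induction using (2) gives $g_\pi\sqsubseteq P_\pi$. In particular, $g\sqsubseteq M_p$. ∎

## 5. The upper bound

The lower bounds in a frame are ground. A unification problem also has constraints such as $X\sqcap\exists r.Y\sqsubseteq^?Z$, which can feed parts of a solution back into other variables. We control this with a rank function.

A preorder $\le$ on $S$ determines the following data:
$$U_p=\bigsqcap\{g\in G:p\le g\},\qquad V_p=\{g\in G:g\le p\},\qquad \tau(X)=U_X,$$
$$E=\{(p,r,q):\ p\in S,\ \exists r.q\in S,\ p\le\exists r.q\}.$$

A *certificate* is a preorder $\le$ on $S$ together with a function $\rho:E\to\{1,\dots,n^2\}$, satisfying four conditions.

**(C1)** If $p\sqsubseteq^?q$ is in $\Gamma$, then $p\le q$. If $p=p_1\sqcap p_2\in S$, then $p\le p_1$ and $p\le p_2$.

**(C2)** $\tau(p)\sqsubseteq U_p$ for every $p\in S$.

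**(C3)** If $p'\le p$ and $(p,r,q)\in E$, then $\rho(p',r,q)\le\rho(p,r,q)$.

**(C4)** Every edge $e=(p,r,q)$ satisfies at least one of the following.

- (a) $p$ is a variable.
- (b) $\tau(p)\sqsubseteq\exists r.g$ for some $g\in V_q$.
- (c) $p=p_1\sqcap p_2$, and for some $i$ we have $(p_i,r,q)\in E$ and $\rho(p_i,r,q)\le\rho(e)$.
- (d) $p=\exists r.p'$ with $p'\le q$, and $\rho(p',s,q')<\rho(e)$ for every $(q,s,q')\in E$.

The triples starting with $p'$ in (C3) and (C4)(d) are edges, by transitivity.

If $g\in V_p$ and $p\le h\in G$, then $g\le h$, so $g\sqsubseteq h$ by (C2). Hence $(S,E,V,U)$ is a frame. We call it the *frame of the certificate*.

**Proposition 7.** If $\Gamma$ has a unifier, then there is a certificate whose frame has an exact solution.

*Proof.* Let $\sigma$ be a unifier. Define $p\le q$ iff $\sigma(p)\sqsubseteq\sigma(q)$. Then (C1) holds. The substitution $\tau$ is the one in Lemma 3(b), which gives (C2). The concepts $M_p=\sigma(p)$ form an exact solution of the frame. Take $\delta$ and $C_\pi$ from Lemma 5.

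For $e=(p,r,q)\in E$, let $\lambda(e)$ be the greatest length of a walk $\pi$ such that
$$|\pi|\le\delta,\qquad \pi\text{ ends in }q,\qquad \sigma(p)\sqsubseteq\exists r.C_\pi .$$
The empty walk qualifies, so $\lambda(e)$ is defined. Number the distinct values of $\lambda$ in decreasing order as $1,2,\dots$, and let $\rho(e)$ be the number of $\lambda(e)$.

If $p'\le p$, every walk that qualifies for $(p,r,q)$ also qualifies for $(p',r,q)$. This gives (C3).

For (C4), suppose that $p$ is not a variable, and let $\pi$ attain $\lambda(e)$. By Lemma 3(a), $\sigma(p)$ has an $r$-successor $D$ with $D\sqsubseteq C_\pi\sqsubseteq\sigma(q)$.

If $\exists r.D\in G$, then $D\in V_q$, and $\tau(p)\sqsubseteq\exists r.D$ by Lemma 3(b). So (b) holds.

Otherwise $\exists r.D$ is a top-level conjunct of $\sigma(p)$, and there are three cases.

- *$p=p_1\sqcap p_2$.* Then $\exists r.D$ is a top-level conjunct of some $\sigma(p_i)$. So $(p_i,r,q)\in E$ and $\lambda(p_i,r,q)\ge|\pi|$. This gives (c).
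- *$p=\exists r.p'$ and $|\pi|=\delta$.* Then $g=C_\pi$ lies in $V_q$, and $\sigma(p')=D\sqsubseteq g$. Lemma 3(b) yields $\tau(p')\sqsubseteq g$. This gives (b).
- *$p=\exists r.p'$ and $|\pi|<\delta$.* Then $\sigma(p')=D$, so $p'\le q$. For every edge $f=(q,s,q')$ we have $\sigma(p')\sqsubseteq C_\pi\sqsubseteq\exists s.C_{\pi f}$. Hence $\lambda(p',s,q')>\lambda(e)$. This gives (d). ∎

**Proposition 8.** If the frame of a certificate has a solution of role depth at most $d$, then $\Gamma$ has a unifier of role depth at most $\max(d,n)+n^2+1$.

*Proof.* Let $(M_p)$ be the solution. Define $N_p^0=M_p$ and, for $k\ge1$,
$$N_p^k=U_p\sqcap\bigsqcap_{e=(p,r,q)\in E}\exists r.N_q^{\min(k-1,\ \rho(e))}.\tag{3}$$

We first show, by induction on $k$, that
$$N_p^j\sqsubseteq N_p^k\qquad\text{for all }p\text{ and all }j\le k.\tag{4}$$
Let $k\ge1$. For $j=0$, use $M_p\sqsubseteq U_p$, the constraints $M_p\sqsubseteq\exists r.N_q^0$, and the induction hypothesis. For $j\ge1$, compare the two instances of (3) conjunct by conjunct.

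Put
$$N_p=N_p^{n^2+1}=U_p\sqcap\bigsqcap_{e=(p,r,q)\in E}\exists r.N_q^{\rho(e)},\qquad \theta(X)=N_X .$$
The substitution $\theta$ satisfies the depth bound. Since $\theta(X)\sqsubseteq\tau(X)$, condition (C2) gives
$$\theta(p)\sqsubseteq\tau(p)\sqsubseteq U_p\qquad(p\in S).\tag{5}$$

*Claim 1: $\theta(p)\sqsubseteq N_p$.*

By (5), it suffices to prove $\theta(p)\sqsubseteq\exists r.N_q^{\rho(e)}$ for every edge $e=(p,r,q)$. We use induction on $\rho(e)$ and, for equal ranks, on the size of $p$. The cases are those of (C4).

(a) The required concept is a conjunct of $\theta(p)$.

(b) We have $\theta(p)\sqsubseteq\exists r.g$ by (5), and $g\sqsubseteq M_q\sqsubseteq N_q^{\rho(e)}$ by (4).

(c) Apply the induction hypothesis to $(p_i,r,q)$, and then (4).

(d) We must show $\theta(p')\sqsubseteq N_q^{\rho(e)}$, so we check the conjuncts in (3). Since $p'\le q$, we have $\theta(p')\sqsubseteq U_{p'}\sqsubseteq U_q$. Let $f=(q,s,q')\in E$ and $f'=(p',s,q')$. By (d) and (C3),
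$$\rho(f')\le\min(\rho(e)-1,\ \rho(f)).$$
The induction hypothesis and (4) now give
$$\theta(p')\sqsubseteq\exists s.N_{q'}^{\rho(f')}\sqsubseteq\exists s.N_{q'}^{\min(\rho(e)-1,\ \rho(f))}.$$

*Claim 2: if $p\le q$, then $N_p\sqsubseteq N_q$.*

We have $U_p\sqsubseteq U_q$. By (C3), each edge $(q,s,q')$ has a counterpart $(p,s,q')$ of no greater rank. Apply (4).

*Claim 3: $N_p\sqsubseteq\theta(p)$.*

Use induction on $p$. For a variable there is equality. For $p\in G$, we have $N_p\sqsubseteq U_p\sqsubseteq p$. For $p=p_1\sqcap p_2$, use (C1), Claim 2 and the induction hypothesis. For $p=\exists r.q$, the triple $e=(p,r,q)$ is an edge, so
$$N_p\sqsubseteq\exists r.N_q^{\rho(e)}\sqsubseteq\exists r.N_q\sqsubseteq\exists r.\theta(q).$$

Finally, let $p\sqsubseteq^?q$ be in $\Gamma$. By (C1) and the three claims,
$$\theta(p)\sqsubseteq N_p\sqsubseteq N_q\sqsubseteq\theta(q).\qquad∎$$

*Proof of Theorem 1.* By Theorem 4 and Propositions 7 and 8, $\Gamma$ is unifiable iff there is a certificate whose frame satisfies (F1), (F2), and (F3) for every nonempty closed walk of length at most $K$.

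A certificate has polynomial size. Conditions (C1)–(C4) and (F1) need polynomially many subsumption tests. Condition (F2) is a reachability game of polynomial size. For a given $w$, condition (F3) is checked in polynomial time by computing $\to_w$ and its reflexive transitive closure.

So the criterion has the form "there is a certificate such that, for all short walks, a polynomial-time test succeeds". This is a $\Sigma_2^p$ predicate.

The depth bound follows from Theorem 4(b) and Proposition 8. The concepts in (2) and (3) have polynomial depth and polynomial branching, hence at most exponential size. Exponential time suffices to try all certificates and carry out the construction. ∎

## 6. The lower bound

### Graphs as TBoxes

Let $H$ be a finite directed graph with edge labels in $\{0,1\}$. Call its vertices *states* and treat them as constants. Define
$$\mathcal T_H=\{\,g\sqsubseteq\exists r_a.h\ :\ H\text{ has an }a\text{-edge from }g\text{ to }h\,\}.$$

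The graph $H$, with each state $g$ interpreted as $\{g\}$, is a model of $\mathcal T_H$. So for states $g,h$, the subsumption $g\sqsubseteq\exists r_a.h$ holds iff the corresponding edge exists.

For a set $V$ of states, let $F_V$ be the frame with one vertex, two loops labelled $r_0$ and $r_1$, lower bounds $V$, and upper bound $\top$. Its walks are the binary words. Its moves are the edges of $H$ inside $V$. Call $V$ *good* if $F_V$ satisfies (F1), (F2), and (F3) for all nonempty words.

**Lemma 9.** $\Gamma_0$ is unifiable with respect to $\mathcal T_H$ iff $H$ has a good set.

*Proof.* A solution of $F_V$ is a unifier, so "if" follows from Theorem 4(b).

Given a unifier $\sigma$, let $V=\{g\in G:g\sqsubseteq\sigma(X)\}$. Every member of $V$ is subsumed by $\exists r_0.\top\sqcap\exists r_1.\top$. This fails for $\top$ and for each $\exists r_a.h$: add to the model $H$ an unnamed point with no edge, or with a single $a$-edge to $h$.

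So $V$ consists of states, and $\sigma(X)$ is an exact solution of $F_V$. Apply Theorem 4(a). ∎

### The reduction

Let
$$\Phi=\exists x_1\dots x_k\ \forall x_{k+1}\dots x_d\ \psi ,$$
where $\psi$ is in DNF and has no contradictory term. By adding unused universal variables, we may assume that $m=2d+3$ is prime.

A *pattern* is a word over $\{0,1,*\}$, where $*$ matches both letters. Identify terms with elements of $\{0,1,*\}^d$. For such a word $t$, define the length-$m$ pattern
$$\langle t\rangle=1\,1\,0\,t_1\,0\,t_2\,0\cdots t_d\,0 .$$
For an assignment $\alpha\in\{0,1\}^d$, the factor $11$ occurs exactly once in the cyclic word $\langle\alpha\rangle$.

The *cycle of a pattern* is a directed cycle that spells the pattern from a *base* state. Each $*$ gives two parallel edges, labelled $0$ and $1$.

The graph $H$ contains the following disjoint *gadgets*.

- **(H1)** The cycles of the patterns $0$, $1$, and $*^j$ for $2\le j<m$.
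- **(H2)** States $(i,a)\in\mathbb Z/m\times\{0,1\}$, with a $b$-edge from $(i,a)$ to $(i+1,b)$ unless $a=b=1$.
- **(H3)** For each odd $j$ with $3\le j\le m$, the cycle of the length-$m$ pattern with $1$ at positions $1,2,j$ and $*$ elsewhere.
- **(H4)** For each term $t$ of $\psi$, the cycle of $\langle t\rangle$.
- **(H5)** For each $1\le i\le k$ and $b\in\{0,1\}$, two cycles that share only their base $s_{i,b}$. The first is the cycle of $\langle t\rangle$, where $t_i=1-b$ and all other entries are $*$. The second, called a *trap*, is the cycle of $01^{m+i}$.

In addition, $H$ has a *core* with states $z_0,\dots,z_{2m}$. The following edges are present with both labels:

- $z_j\to z_{j-1}$ for $1\le j\le2m$;
- $z_0\to z_j$ for $m\le j\le2m$;
- $z_0\to g$ for every gadget state $g$.

Finally, every gadget state $g$ has an *exit* to $z_m$ with each label $a$, unless $g$ lies on a trap and its outgoing trap edge has label $a$.

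Thus a token on a trap has only one possible move when the next letter is the label of its trap edge. This includes the base $s_{i,b}$, because its other cycle starts with $1$.

The graph is computable in polynomial time. It has two properties.

**(P1)** A closed walk that meets the core passes through $z_m,\dots,z_0$, so its length exceeds $m$. Conversely, every word longer than $m$ labels a closed walk at $z_0$ inside the core. This is because the simple returns to $z_0$ have lengths $m+1,\dots,2m+1$.

**(P2)** From any core state, any word of length at least $3m+2$ can be read so as to end at $z_0$, or at any prescribed gadget state. The route depends only on the length of the word, and its intermediate states lie in the core. To see this, descend to $z_0$, wait there using (P1), and take one more edge if the target is a gadget state.

By Lemma 9, the next two lemmas prove Theorem 2.

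**Lemma 10.** If $H$ has a good set $V$, then $\Phi$ is true.

*Proof.* The set $V$ cannot contain both $s_{i,0}$ and $s_{i,1}$. Otherwise Spoiler could repeat $01^{m+i}$ forever and keep two tokens on disjoint traps. So we can choose $\alpha_1,\dots,\alpha_k$ with $s_{i,1-\alpha_i}\notin V$ for all $i\le k$.

Let $\alpha\in\{0,1\}^d$ be any extension of these values. By (F3), $\langle\alpha\rangle$ labels a closed walk in $V$. This walk has length $m$. By (P1) it avoids the core, so it stays in one gadget.

That gadget is not of type (H1), since $m$ is prime and $\langle\alpha\rangle$ contains both letters. It is not (H2), since $\langle\alpha\rangle$ contains $11$. The walk uses no trap edge, since traps are longer than $m$.

So the walk goes once around the cycle of a length-$m$ pattern that begins with $11$. As $11$ occurs only once in the cyclic word $\langle\alpha\rangle$, the word matches this pattern without rotation.

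The pattern is not of type (H3), because $\langle\alpha\rangle$ has $0$ at all odd positions from $3$ on. Suppose it belongs to the (H5) gadget $(i,b)$. Then $s_{i,b}\in V$ gives $b=\alpha_i$, while matching gives $\alpha_i=1-b$, a contradiction.

Hence the pattern is of type (H4), and $\alpha$ satisfies $\psi$. ∎

**Lemma 11.** If $\Phi$ is true, then $H$ has a good set.

*Proof.* Let $\alpha_1,\dots,\alpha_k$ witness $\Phi$. Let $V$ contain all states except those of the (H5) gadgets $(i,1-\alpha_i)$.

For a trap state $g\in V$, let $u(g)$ be the infinite word read around the trap from $g$. These words are pairwise distinct. The distance between consecutive zeros determines $i$, and the first zero determines the position on the trap.

A token on a trap state $g$ can exit at the first letter that deviates from $u(g)$. A token on any other gadget state can exit at once.

*(F1).* For either letter, a core state has an edge into the core, and a gadget state has an exit or a trap edge.

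*(F2).* Start with tokens on distinct states. Merger takes exits whenever possible. Since the words $u(g)$ are distinct, some token eventually is in the core. It then descends to $z_0$.

Consider the next round. If the other token must move to a trap state, the token on $z_0$ moves to the same state. Otherwise both tokens move to core states, and they then meet at $z_0$ by (P2).

*(F3).* Let $w$ be a nonempty word.

Suppose first that $w^\omega=u(g)$ for a trap state $g\in V$. Reading $w$ from $g$ leads to a trap state with the same infinite word, and hence back to $g$. Every other state of $V$ can reach the core on a prefix of $w^\omega$. By (P2), it can reach $g$ on a power of $w$. So we take $g_w=g$.

Otherwise every state of $V$ can reach the core on a prefix of $w^\omega$. By (P2), it suffices to find a closed walk in $V$ labelled $w$ that is based at $z_0$ or at a gadget state.

For $|w|>m$, use (P1). For $|w|<m$, use (H1). For $|w|=m$, it suffices that some rotation of $w$ labels a closed walk inside a gadget contained in $V$.

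If the cyclic word $w$ has no factor $11$, use (H2). Otherwise rotate $w$ to begin with $11$. It then matches a pattern of (H3), or it equals $\langle\gamma\rangle$ for some $\gamma\in\{0,1\}^d$. In the latter case:

- if $\gamma_i\ne\alpha_i$ for some $i\le k$, use the (H5) gadget $(i,\alpha_i)$;
- otherwise $\gamma$ satisfies $\psi$, and we use (H4). ∎

## 7. Two consequences

Role depth can always be kept polynomial. The same is unlikely to hold for size.

**Corollary 12.** Unless NP = coNP, there is no polynomial bound on the size of a smallest unifier. This holds even for $\Gamma_0$, and even when equal subconcepts are shared.

*Proof.* A substitution with shared subconcepts can be checked in polynomial time, by introducing a fresh defined name for each subconcept. A polynomial size bound would therefore give $\Sigma_2^p\subseteq\mathrm{NP}$ by Theorem 2. ∎

The binary *de Bruijn graph* of dimension $d\ge1$ has vertex set $\{0,1\}^d$ and an $a$-edge from $x_1\dots x_d$ to $x_2\dots x_da$. The *de Bruijn graph mapping problem* asks whether some de Bruijn graph has a label-preserving homomorphism to a given edge-labelled graph $H$.

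**Corollary 13.** The binary de Bruijn graph mapping problem is $\Sigma_2^p$-complete.

*Proof.* We show that $H$ is a positive instance iff $\Gamma_0$ is unifiable with respect to $\mathcal T_H$. Theorem 1 and the reduction of Section 6 then give the result.

If $\Gamma_0$ is unifiable, then $H$ has a good set $V$ by Lemma 9. By (1), the map $c$ constructed for $F_V$ in Section 4 is a homomorphism from the de Bruijn graph of dimension $\ell$.

Conversely, a homomorphism $c$ in dimension $d$ satisfies (1) with $\ell$ replaced by $d$. Define $P_\pi$ by (2), with upper bound $\top$. The proof of the edge constraints in Section 4 shows that $X\mapsto P_\varepsilon$ is a unifier. ∎
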